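\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\js}[2]{\Bigl(\frac{#1}{#2}\Bigr)}

\begin{document}

\title{On the number of Wilson primes in $\F_q[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be a power of an odd prime $p$. Thakur proved that the Wilson primes of $\F_q[t]$ are the primes with vanishing second derivative, and predicted how many there are in each degree. We prove an asymptotic formula for their number, with a power saving, as the degree grows. It holds for every $q$ if $p=3$, and for every fixed $q$ large in terms of $p$ if $p\geq5$. For large $q$ we also count the primes with an arbitrary prescribed derivative, uniformly in the derivative.
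\end{abstract}

\section{Introduction}\label{intro}

Let $q$ be a power of an odd prime $p$ and $P$ be a prime of $\F_q[t]$, i.e. a monic irreducible polynomial, of degree $n$. The product of all non-zero polynomials of degree less than $n$ is congruent to $-1$ modulo $P$. One calls $P$ a {\it Wilson prime} if this congruence holds modulo $P^2$. In \cite{Th1}, Thakur characterizes these primes by a differential equation.

\begin{thm}(\cite[Theorem 2.9]{Th1})\label{thakur}
A prime $P$ is a Wilson prime if and only if $P''=0$.
\end{thm}

Thus the Wilson primes are the primes of the form $x^p+ty^p$, and their degrees are congruent to $0$ or $1$ modulo $p$. For such a degree $n$, the number of monic polynomials $f$ of degree $n$ with $f''=0$ is
\[
X_n=q^{\lfloor n/p\rfloor+\lceil n/p\rceil}.
\]
The infinitude of Wilson primes is studied in \cite{SSTT} and proved for every $q$ in \cite{Th1}. In \cite[Section 7]{Th2}, Thakur predicts on heuristic grounds that their number in degree $n$ has the order of $q^{2n/p}/n$. He likewise predicts the order $q^{n/p}/n$ for the primes with constant derivative, which he calls special Wilson primes. To our knowledge, no lower bound of the predicted order was known for any odd $q$.

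We state our results. Let $\pi_{\rm W}(n)$ be the number of Wilson primes of degree $n$.

\begin{thm}\label{wilson}
There is an absolute constant $C$ with the following property. Assume that $p=3$ or that $q\geq C^{576p^3}$. Then, for $n\equiv0,1\bmod p$, we have
\[
\pi_{\rm W}(n)=\frac{X_n}{n}\bigl(1+O_q(q^{-\eta n})\bigr),
\]
where $\eta>0$ depends only on $p$.
\end{thm}

The case $p=3$ is an inseparable analogue of Heath-Brown's theorem on the primes $x^3+2y^3$ \cite{HB}. For large $q$, we deduce the theorem from a finer one in which the first derivative is prescribed.

Let $r\neq0$ be the derivative of a monic polynomial of degree $n$. There are $q^{\lceil n/p\rceil}$ monic polynomials of degree $n$ with derivative $r$. Let $\pi(n;r)$ be the number of primes among them. Let $c$ be the leading coefficient of $r$ and $\chi_2$ be the quadratic character of $\F_q^\times$, and put
\[
\kappa(n,r)=
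\begin{cases}
(-1)^n\chi_2\bigl((-1)^{n(n-1)/2}c^n\bigr)&\text{if $r/c$ is a square in $\F_q[t]$,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{thm}(Theorem \ref{main})\label{derivative}
There is an absolute constant $C$ such that, for all $q,n,r$ as above,
\[
\Bigl|\,n\,\pi(n;r)-(1-\kappa(n,r))\,q^{\lceil n/p\rceil}\Bigr|
\leq C^n\,q^{\lceil n/p\rceil+2-n/(288p^3)}.
\]
\end{thm}

For a fixed $q\geq C^{576p^3}$, each derivative therefore receives asymptotically $0$, $1$ or $2$ times its share of the primes. If $r$ is constant, then $\kappa=\pm1$, so the factor is $0$ or $2$. For instance, for $q=3$ and $r=1,-1$, the main terms for $\pi(n;r)$ are $3,3$ in degree $6$, they are $6,0$ in degree $9$, and they are $0,0$ in degree $12$. These are the values computed in \cite[Section 7]{Th2}, although our error term says nothing for $q=3$.

The source of the factor $1-\kappa$ is known. It is the parity phenomenon observed by Swan \cite{Sw} and studied by Conrad, Conrad and Gross \cite{CCG}. For a fixed $r$, the main term agrees with their conjecture on prime values of inseparable polynomials. The application to Wilson primes requires uniformity in $r$, whose degree can be as large as $n-1$.

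The condition $P''=0$ prescribes a proportion $1-2/p\geq1/3$ of the coefficients of $P$. The theorem of Ha \cite{Ha}, for coefficients in arbitrary positions, allows a proportion less than $1/4$. Over a fixed large field, primes have been counted in some sparser sets: in short intervals by Sawin \cite{Sa}, and among the values of separable quadratic polynomials by Sawin and Shusterman \cite{SS2}. We follow \cite{Sa} in bounding a sum over factorizations by a vanishing theorem for cohomology together with Katz's estimate of Betti numbers. The vanishing theorem there comes from a bound for the dimension of a singular locus. In our linear system the whole hyperplane at infinity consists of $p$-th powers, and we argue differently.

For $p\geq5$, the lower bound on $q$ is used to absorb Betti numbers. The problem remains open for $p\geq5$ and small $q$.

The proof goes as follows. The main point is cancellation in the sum of $\mu(d)$ over the factorizations $f=de$ with $f'=r$, where neither $d$ nor $e$ has small degree. In Section \ref{prel}, we collect facts on \'etale cohomology and character sums. In Section \ref{coh}, we compactify the space of these factorizations. Along the boundary, it is formally a fiber product of local models, one for each root of $f$ (Proposition \ref{product}). Each point at which $d$ and $e$ both have a multiple root, and which satisfies two mild conditions, raises by one our lower bound for the degrees of the nearby cycles (Proposition \ref{stalk}). We force many such points to occur by cutting with hyperplanes. In Section \ref{mr}, we deduce the main results. The case $p=3$ of Theorem \ref{wilson} has a separate proof, which does not use Section \ref{coh}.

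We use the following notation throughout.
\begin{itemize}
\item Divisors and greatest common divisors of polynomials are monic. We put $|f|=q^{\deg f}$. We write $\mu$ for the M\"obius function and $\js{\cdot}{Q}$ for the Jacobi symbol.
\item $\omega(f)$ is the number of primes dividing $f$. For fixed $q$ and $\deg f\leq n$, we have $\omega(f)=o(n)$, and $f$ has $q^{o(n)}$ divisors.
\item $\kk$ is an algebraic closure of $\F_q$, and $\ell$ is a prime different from $2$ and $p$. Unless otherwise stated, sheaves have coefficients in a finite field $\Lambda$ of characteristic $\ell$.
\item $\Lc_\psi$ and $\Lc_\chi$ are the Artin-Schreier and Kummer sheaves attached to a non-trivial character $\psi$ of $\F_q$ and a character $\chi$ of $\F_q^\times$.
\item $C_0,C_1,\dots$ are absolute constants.
\end{itemize}

\section{Preliminaries on Cohomology and Character Sums (\cite{BBD}, \cite{Ill}, \cite{SS1})}\label{prel}

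\subsection{Affine vanishing and nearby cycles}

\begin{lm}\label{affine}
Let $X$ be an affine scheme of finite type over $\kk$ and $Y\subset X$ be a closed subscheme defined by $u$ functions. For $K\in{}^pD^{\geq m}(X,\Lambda)$, we have $H^i_c(Y,K)=0$ for $i<m-u$.
\end{lm}

\begin{proof}
Restriction to the zero locus of one function has perverse amplitude $[-1,0]$ (\cite[4.1.10]{BBD}). Hence $K|_Y\in{}^pD^{\geq m-u}$. Since $Y$ is affine, $R\Gamma_c(Y,-)$ is left $t$-exact (\cite[4.1.2]{BBD}).
\end{proof}

For a scheme over the line $\Aff^1_\kk$ with coordinate $\lambda$, we denote by $R\Psi$ the nearby cycles functor at $\lambda=0$. We denote by $I$ the inertia group at $\lambda=0$.

\begin{lm}\label{kunneth}
Let $X_1,\dots,X_u$ be schemes of finite type over $\Aff^1_\kk$ and $x_i\in X_i(\kk)$ be points over $\lambda=0$. Let $j_i\colon U_i\to X_i$ be open immersions such that $\lambda$ is invertible on $U_i$, and let $\G_i$ be locally constant constructible sheaves on $U_i$. Assume that $R^0\Psi(Rj_{i\ast}\G_i)_{x_i}=0$ for at least $g$ indices $i$. Let $j$ be the product of the $j_i$ over $\Aff^1_\kk$. Then the stalk of
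\[
Rj_\ast\bigl((\G_1\boxtimes\dots\boxtimes\G_u)\otimes\Lc_\chi(\lambda^{-1})\bigr)
\]
at $(x_1,\dots,x_u)$ is concentrated in degrees $\geq g$.
\end{lm}

\begin{proof}
The stalk is $R\Gamma(I,M)$, where $M$ is the stalk of the nearby cycles complex. The sheaf $\Lc_\chi(\lambda^{-1})$ only changes the action of $I$. We use the K\"unneth formula for direct images over a field (\cite[1.9 and Appendice 2.10]{De1}) and Gabber's K\"unneth formula for nearby cycles (\cite[Th\'eor\`eme 4.7]{Ill}). They give
\[
M\cong\bigotimes_iR\Psi(Rj_{i\ast}\G_i)_{x_i}.
\]
Every factor is in degrees $\geq0$, and at least $g$ factors are in degrees $\geq1$. The assertion follows since $\Lambda$ is a field.
\end{proof}

Let $j\colon U\to X$ be an open immersion of schemes of finite type over $\kk$ and $x\in X(\kk)$. The stalk $(Rj_\ast\G)_x$ is the cohomology of the inverse image of $U$ in $\Spec\widehat\Oc_{X,x}$. This is regular base change, which follows from smooth base change and Popescu's theorem.

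We also use the following special case of a theorem of Katz.

\begin{thm}(\cite[Theorem 12]{Ka})\label{katz}
Let $V\subset\Aff^N_{\F_q}$ be defined by $u$ equations of degree $\leq3$. Let $x_1,x_2$ be coordinate functions such that $x_2$ is invertible on $V$. With coefficients in $\overline{\mathbb{Q}}_\ell$, we have
\[
\sum_i\dim H^i_c\bigl(V_\kk,\Lc_\psi(x_1)\otimes\Lc_\chi(x_2)\bigr)\leq C_0^{N+u}.
\]
\end{thm}

\subsection{Character sums and the M\"obius function}

Let $Q\neq1$ be a squarefree monic polynomial. For an integer $N\geq1$, put
\[
S_Q(N)=\max_{x\in\F_q[t]}\Bigl|\sum_{\deg v<N}\js{x+v}{Q}\Bigr|.
\]
For $N\leq0$, put $S_Q(N)=1$. Note that $S_Q(N)=0$ for $N\geq\deg Q$.

\begin{pr}\label{charsum}
\begin{enumerate}
\item (\cite[Theorem 2.1]{SS1}) For $N\geq1$, we have
\[
S_Q(N)\leq(\sqrt q+1)\,2^{\deg Q}q^{N/2}.
\]
\item There is an absolute constant $\eta_0>0$ such that $S_Q(N)=O_q(q^{(1-\eta_0)N})$ for $N\geq0.28\deg Q$.
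\end{enumerate}
\end{pr}

\begin{proof}
1. For $N\leq\deg Q$, the cited theorem gives the stronger bound with $\binom{\deg Q-1}{N}$ in place of $2^{\deg Q}$.

2. This is the method of Burgess \cite{Bu}; see \cite{Hsu} for function fields. We include a proof of the form that we need.

Put $D=\deg Q$. We may assume that $N<D$ and that $D$ is large. Cutting the sum into shorter ones, we may assume that $N=\lceil0.28D\rceil$. Put $\beta=\lceil D/40\rceil$ and $\alpha=N-\beta$. Then $0.535D-1\leq N+\alpha\leq D$.

Let $\mathcal{P}$ be the set of primes of degree $\alpha$ not dividing $Q$, and put $H=q^N\#\mathcal{P}=q^{N+\alpha-o(D)}$. Replace $v$ by $v+Pb$ and average over $P\in\mathcal{P}$ and $\deg b<\beta$. The absolute value of the character sum is at most
\begin{equation}\label{shift}
\frac{q^{N-\beta}}{H}\sum_{z\bmod Q}\rho(z)|B(z)|,\qquad B(z)=\sum_{\deg b<\beta}\js{z+b}{Q}.
\end{equation}
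Here $\rho(z)$ is the number of pairs $(P,v)$ with $x+v\equiv Pz\bmod Q$, so that $\sum\rho(z)=H$.

Suppose that $(P_1,v_1)$ and $(P_2,v_2)$ give the same $z$. Then $v_1P_2-v_2P_1$ is determined by $P_1,P_2$, since its degree is less than $D$. There are $q^N$ solutions $(v_1,v_2)$ if $P_1=P_2$ and at most $q^{N-\alpha}$ otherwise. Hence $\sum\rho(z)^2\leq2H$.

Expand $\sum_zB(z)^{40}$ as a sum over $(b_1,\dots,b_{40})$. The tuples in which every entry is repeated contribute $O(q^{D+20\beta})$. If $b_j$ is not repeated, Weil's bound at each prime of $Q$ bounds the sum over $z$ by
\[
40^{\omega(Q)}q^{D/2}\prod_{i\neq j}|(Q,b_i-b_j)|.
\]
The sum of $|(Q,b)|$ over the $b\neq0$ of degree less than $\beta$ is at most $2^{\omega(Q)}q^\beta$. Since $20\beta\geq D/2$, we obtain $\sum_zB(z)^{40}\leq q^{D/2+40\beta+o(D)}$. By H\"older's inequality, (\ref{shift}) is at most
\[
\frac{q^{N-\beta}}{H}H^{38/40}(2H)^{1/40}q^{D/80+\beta+o(D)}\leq q^{N-0.035D/40+o(D)}.\qedhere
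\]
\end{proof}

For a monic polynomial $f$ of degree $n$, Pellet's formula (see \cite{Sw}) reads
\begin{equation}\label{pellet}
\mu(f)=(-1)^n\chi_2\Bigl((-1)^{n(n-1)/2}\prod_{f(\theta)=0}f'(\theta)\Bigr),
\end{equation}
where $\chi_2(0)=0$. The next lemma is a form of the observation in \cite{CCG} and \cite{SS1} that $\mu$ becomes a Dirichlet character in the direction of $p$-th powers.

\begin{lm}\label{line}
Let $f_0$ be a monic polynomial, $w$ be a non-zero polynomial, and $N\geq1$ be an integer with $p(N-1)+\deg w<\deg f_0$. Assume that $\Omega=f_0'w-f_0w'$ is non-zero, and that some prime not dividing $w$ divides $\Omega$ to odd order. Then $\Omega$ has coprime squarefree divisors $Q\neq1$ and $Q_1$ such that
\[
\Bigl|\sum_{\deg v<N}\mu(f_0+v^pw)\Bigr|\leq\sum_{B\mid Q_1}S_Q(N-\deg B).
\]
\end{lm}

\begin{proof}
Put $G=(f_0,w)$, and write $w=Gw_1$ and $f_0+v^pw=Gf_1$. The polynomial $f_1$ is monic and prime to $w_1$. Its degree and its class modulo $w_1$ do not depend on $v$. Moreover $f_1'w_1-f_1w_1'=\Omega/G^2$.

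Evaluate this identity at the roots of $f_1$ and use (\ref{pellet}) and the symmetry of resultants. We find that $\mu(f_1)$ is the Jacobi symbol of $f_1$ modulo $\Omega/G^2$, up to a sign independent of $v$. Therefore
\[
\mu(f_0+v^pw)=\pm\mu(G)\prod_{P\mid\Omega}\js{f_1}{P}^{\ord_P\Omega}.
\]
The factors with $P\mid w_1$ do not depend on $v$. Let $Q$ (resp. $Q_1$) be the product of the remaining primes of odd (resp. even) order in $\Omega$. Since $QQ_1$ is squarefree, there is an $x$ such that $f_1\equiv w_1(x+v)^p\bmod QQ_1$ for all $v$.

Up to a factor in $\{0,\pm1\}$, our sum is thus the sum of $\js{x+v}{Q}$ over the $v$ with $(x+v,Q_1)=1$. We remove this condition by M\"obius inversion. For $B\mid Q_1$, the sum over $v\equiv-x\bmod B$ is bounded by $S_Q(N-\deg B)$.
\end{proof}

\section{Cohomology of Spaces of Factorizations}\label{coh}

In this section, we fix a monic polynomial $R\in\F_q[t]$ of degree $n$ with $r=R'\neq0$ and an integer $0\leq a\leq n$. Put $m=\lfloor n/p\rfloor+1$.

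Let $V_i$ be the space of polynomials of degree $\leq i$. We regard its elements as forms of degree $i$ on $\Proj^1$, so that they may vanish at $\infty$. For $f\in V_n$, let $f(\infty)$ be the coefficient of $t^n$. Consider the subspace
\[
L=\{\lambda R+h(t^p):h\in V_{m-1}\}\subset V_n
\]
of dimension $m+1$. It consists of the $f$ such that $f'=\lambda r$ for a scalar $\lambda$.

The multiplication map $\Proj(V_a)\times\Proj(V_{n-a})\to\Proj(V_n)$ is finite, and it is \'etale over the squarefree forms. Let $Z$ be the inverse image of $\Proj(L)$. We write its points as $(d,e)$ and put $f=de$. Let $j\colon U\to Z$ be the open subscheme where $\lambda\neq0$, $f(\infty)\neq0$, and $f$ is squarefree. It is smooth of pure dimension $m$.

Let $\mathcal{S}$ be the sheaf of rank $1$ on $U$ given by the sign of the permutations of the roots of $d$. For a character $\chi$ of $\F_q^\times$, put
\[
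\G_\chi=\mathcal{S}\otimes\Lc_\chi(f(\infty)/\lambda),\qquad K=Rj_\ast\G_\chi.
\]
Until Corollary \ref{middle}, we work over $\kk$.

\subsection{Local models along the boundary}

\begin{lm}\label{normal}
Let $(A,\m)$ be a complete noetherian local $\kk$-algebra with residue field $\kk$. Let $R_1\in\kk((t))^\times$ have order $\nu$ prime to $p$. Let $H\in A[[y]]$ be a series whose reduction $\bar H$ has finite order $k$. Then there are $\tau\in t\cdot A[[t]]^\times$, a unit $E\in A[[y]]$, and a distinguished polynomial $W$ of degree $k$ over $A$ such that
\[
R_1=E(t^p)\,\tau^\nu,\qquad H(t^p)=E(t^p)\,W(\tau^p).
\]
\end{lm}

\begin{proof}
Since $pk-\nu$ is prime to $p$, there is a $\tau_0\in t\cdot\kk[[t]]^\times$ with $\tau_0^{pk-\nu}=\bar H(t^p)/R_1$.

Let $\tau\in\tau_0(1+\m[[t]])$, and write $\tau^p=\Theta(t^p)$ with $\Theta\in y\cdot A[[y]]^\times$. Weierstrass preparation in $A[[y]]=A[[\Theta]]$ gives a unique factorization $H=E\cdot W(\Theta)$. Modulo $\m$, we have $E(t^p)\equiv R_1/\tau_0^\nu$. Hence there is a unique $\tau^+\in\tau_0(1+\m[[t]])$ with $R_1=E(t^p)(\tau^+)^\nu$.

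If we change $\tau$ by an element of $\m^i[[t]]$, then $\Theta$ does not change modulo $\m^{pi}$. By uniqueness, neither do $E$ and $\tau^+$. Thus $\tau\mapsto\tau^+$ is a contraction. Its fixed point has the required properties.
\end{proof}

Let $x=(d_0,e_0)\in Z(\kk)$ be a point with $\lambda=0$, and write $f_0=d_0e_0=h_0(t^p)$. Let $c$ run through the zeros of the form $f_0$ on $\Proj^1$. We attach some data to each $c$.

If $c\neq\infty$, put $t_c=t-c$ and $\delta_c=0$. If $c=\infty$, put $t_c=1/t$ and $\delta_c=n-p(m-1)$, and multiply all elements of $L$ by $t^{-p(m-1)}$ before expanding them in $t_c$. In both cases $0\leq\delta_c<p$, and $t_c^{\delta_c}f$ is a local equation of the form $f$.

Separating the exponents of $R$ according to their divisibility by $p$, we write
\begin{equation}\label{expand}
f=\lambda R_{1,c}(t_c)+H_c(t_c^p),\qquad H_c=h_c+\lambda R_{0,c}.
\end{equation}
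Here $R_{0,c}$ is a polynomial, $R_{1,c}$ is a Laurent polynomial with exponents prime to $p$, and $h_c$ is the local equation of the form $h\in V_{m-1}$ at $c^p$. Since $r\neq0$, we have $R_{1,c}\neq0$. Let $\nu_c$ be its order. Then $\nu_c+\delta_c\geq0$, and $\nu_c=1$ if $c\neq\infty$ and $r(c)\neq0$.

Let $k_c$ be the order of $h_0$ at $c^p$. Let $a_c$ and $b_c$ be the orders of $d_0$ and $e_0$ at $c$. We have
\[
\sum_ck_c=m-1,\qquad a_c+b_c=pk_c+\delta_c.
\]

Let $Z_c$ be the scheme of tuples $(\lambda,W_c,d_c,e_c)$, where $W_c,d_c,e_c$ are monic polynomials of degrees $k_c,a_c,b_c$ and $d_ce_c$ divides
\[
F_c(\tau)=\tau^{\delta_c}\bigl(\lambda\tau^{\nu_c}+W_c(\tau^p)\bigr).
\]
Let $o_c\in Z_c$ be the point where $\lambda=0$ and the three polynomials are monomials. Let $j_c\colon U_c\to Z_c$ be the open subscheme where $\lambda\neq0$ and $d_ce_c$ is squarefree. If $c=\infty$, we also require $d_c(0)e_c(0)\neq0$. Let $\G_c$ be the sign sheaf of the roots of $d_c$ on $U_c$, tensored with $\Lc_\chi(d_c(0)e_c(0))$ if $c=\infty$. Finally, let $Z^\flat$ and $U^\flat$ be the products of the $Z_c$ and of the $U_c$ over the $\lambda$-line, and put $o=(o_c)_c$.

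\begin{pr}\label{product}
There is an isomorphism $\Spec\widehat\Oc_{Z,x}\cong\Spec\widehat\Oc_{Z^\flat,o}$ which identifies the inverse images of $U$ and $U^\flat$. It identifies the pull-backs of $\G_\chi$ and $(\boxtimes_c\G_c)\otimes\Lc_\chi(\lambda^{-1})$.
\end{pr}

\begin{proof}
Let $A$ be the completed local ring of $\Proj(L)$ at $f_0$. We normalize the universal form $f=\lambda R+h(t^p)$ over $A$ by fixing a coefficient of $h$ which is non-zero for $h_0$. Apply Lemma \ref{normal} to (\ref{expand}). We obtain coordinates $\tau_c\in t_c\cdot A[[t_c]]^\times$ and distinguished polynomials $W_c$ over $A$ such that
\begin{equation}\label{localeq}
t_c^{\delta_c}f=(\text{unit})\cdot F_c(\tau_c)\quad\text{in }A[[t_c]].
\end{equation}

We claim that $\lambda$ and the $m-1$ non-leading coefficients of the $W_c$ form a regular system of parameters of $A$. Since $A$ is regular of dimension $m$, it suffices to show that a tangent vector which kills them is zero. For such a vector, write $h=h_0+\varepsilon h_1$. By the second identity of Lemma \ref{normal}, $h_1$ vanishes to order at least $k_c$ at every $c^p$. Since $\sum k_c=m-1$, the form $h_1$ is a multiple of $h_0$. By the normalization it is zero, which proves the claim.

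A deformation of $x$ over an artinian local $A$-algebra is a decomposition of the divisor of $f$ into two relative effective divisors lifting those of $d_0$ and $e_0$. Such a decomposition is given separately on the formal disc at each $c$, and the notion does not depend on the coordinate. By (\ref{localeq}), it is the same as a factorization $d_ce_c$ of the Weierstrass polynomial of each $F_c$ into distinguished polynomials of degrees $a_c$ and $b_c$. Together with the claim, this gives the isomorphism.

Under this isomorphism, the zero scheme of $f$ (resp. $d$) is the disjoint union of the zero schemes of the $d_ce_c$ (resp. $d_c$). The function $f(\infty)$ is a unit times $d_\infty(0)e_\infty(0)$ if $f_0$ vanishes at $\infty$, and is a unit otherwise. The Kummer sheaf of a unit is trivial on a strictly local scheme. The remaining assertions follow.
\end{proof}

\subsection{Calculation of nearby cycles}

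Let $k\geq2$ and $N=pk$. Let $T=\Aff^1\times\Aff^k$ be the space of pairs $(\lambda,W)$ with $W$ monic of degree $k$. The roots of $F=\lambda\tau+W(\tau^p)$ form an \'etale covering of degree $N$ of the locus $\lambda\neq0$. Let $T_{(0)}$ be the strict henselization at the origin. The {\it Milnor fiber} is the geometric generic fiber of $T_{(0)}$ over the strictly henselized $\lambda$-line. It is connected, since $\lambda$ is smooth.

\begin{lm}\label{monodromy}
The monodromy group of the roots of $F$ over the Milnor fiber contains the alternating group $\mathfrak{A}_N$.
\end{lm}

\begin{proof}
First we treat the Galois group $\Gamma$ of $F$ over the function field of $T$. For $\theta_1\neq\theta_2$, the two conditions $W(\theta_i^p)=-\lambda\theta_i$ on $W$ are independent. Hence the scheme of ordered pairs of distinct roots over $\lambda\neq0$ is a bundle of affine spaces over $\{(\lambda,\theta_1,\theta_2):\lambda\neq0,\ \theta_1\neq\theta_2\}$. It is irreducible, so $\Gamma$ is doubly transitive.

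Take distinct $\theta_2,\dots,\theta_k\in\kk^\times$. Specialize to $\kk[[\varpi]]$ by $\lambda=\varpi$, $W(0)=\varpi$, and $W(\theta_i^p)=-\varpi\theta_i$. Then $F$ is separable and reduces to $\tau^p\prod_i(\tau-\theta_i)^p$. By Hensel's lemma it is a product of $k$ factors of degree $p$. The first factor is an Eisenstein polynomial, and each of the others has a rational root $\theta_i$. The Galois group of the specialization thus has an element of order $p$, and this element is a $p$-cycle. By Jordan's theorem (\cite[Theorem 13.9]{Wi}), a primitive group of degree $N\geq p+3$ with a $p$-cycle contains $\mathfrak{A}_N$. Hence $\Gamma\supset\mathfrak{A}_N$.

Next we pass to $T_{(0)}$. The polynomial $F$ is homogeneous if $\tau$ has weight $1$ and the coordinates of $T$ have suitable positive weights. Its splitting algebra is graded, and so is the quotient $D$ of this algebra by a minimal prime. The domain $D$ is finite over $\kk[T]$, and its fraction field is the splitting field of $F$. Its completion at the origin is the product of its graded pieces. This is again a domain, as one sees from terms of lowest degree. Therefore the Galois group over the function field of $T_{(0)}$ is still $\Gamma$.

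Finally, the monodromy group over the Milnor fiber is a normal subgroup of $\Gamma$. The quotient is a quotient of $I$, hence is solvable. The assertion follows since $\mathfrak{A}_N$ is perfect for $N\geq6$.
\end{proof}

For $x=(d_0,e_0)\in Z(\kk)$ with $\lambda=0$, let $g(x)$ be the number of $c\in\Aff^1(\kk)$ such that
\[
r(c)\neq0,\qquad\ord_c(d_0e_0)\geq2p,\qquad\ord_cd_0\geq2,\qquad\ord_ce_0\geq2.
\]

\begin{pr}\label{stalk}
The stalk $K_x$ is concentrated in degrees $\geq g(x)$.
\end{pr}

\begin{proof}
By Proposition \ref{product}, regular base change, and Lemma \ref{kunneth}, it suffices to show that $R^0\Psi(Rj_{c\ast}\G_c)_{o_c}=0$ for each $c$ counted by $g(x)$.

For such a $c$, the polynomial $F_c$ is the polynomial $F$ of Lemma \ref{monodromy} with $k=k_c$. The map $Z_c\to T$ is finite, $o_c$ is the only point over the origin, and $U_c$ is the locus $\lambda\neq0$. The direct image of $\G_c$ is the $a_c$-th exterior power of the permutation sheaf of the roots. By Lemma \ref{monodromy}, the group in question is contained in the space of $\mathfrak{A}_N$-invariants of $\bigwedge^{a_c}\Lambda^N$.

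This representation has a basis $(v_J)$ indexed by the subsets $J$ of cardinality $a_c$, which the group permutes up to sign. Since $a_c\geq2$ and $b_c\geq2$, we can multiply a transposition in $J$ by a transposition in its complement. The product is even and sends $v_J$ to $-v_J$. As $\ell\neq2$, every coefficient of an invariant vector is zero.
\end{proof}

\subsection{A vanishing theorem}

\begin{thm}\label{vanish}
Assume that $m/2\leq a\leq n-m/2$. Then
\[
H^i(U_\kk,\G_\chi)=0\qquad\text{for }\ i<\frac{m}{144p^2}-1.
\]
\end{thm}

\begin{proof}
The group is $H^i(Z,K)$. We have $K\in{}^pD^{\geq m}$, because $\G_\chi[m]$ is perverse and $Rj_\ast$ is left $t$-exact. Put
\[
k=24p,\qquad s=\Bigl\lfloor\Bigl(1-\frac1{8p}\Bigr)\frac{m}{k+4}\Bigr\rfloor,
\]
and choose distinct points $z_1,\dots,z_s\in\kk$ with $r(z_i)\neq0$. Consider the following three ordered lists of linear forms.
\begin{enumerate}
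\item[(F)] The $ks+1$ forms on $L$ whose vanishing means that $\lambda=0$ and that $h(y)$ is divisible by $\prod_i(y-z_i^p)^k$.
\item[(D)] The $2s$ forms $d(z_i),d'(z_i)$ on $V_a$.
\item[(E)] The $2s$ forms $e(z_i),e'(z_i)$ on $V_{n-a}$.
\end{enumerate}
Let $Y\subset Z$ be the closed subset where all forms in (F) vanish and, in addition, all forms in (D) vanish or all forms in (E) vanish.

We first treat $Z\setminus Y$. Stratify the locus where some form in (F) is non-zero according to the first such form. The non-vanishing locus of this form is affine, since $Z\to\Proj(L)$ is finite. The stratum is defined in it by at most $ks$ functions.

On the rest of $Z\setminus Y$, some form in (D) and some form in (E) are non-zero. Stratify according to the first such form in each list. The locus where these two forms are non-zero is affine, since $Z$ is closed in $\Proj(V_a)\times\Proj(V_{n-a})$. The stratum is defined in it by at most $(ks+1)+2(2s-1)$ functions.

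In both cases, the number of functions is at most $(k+4)s\leq m-m/(8p)$. Lemma \ref{affine} gives
\begin{equation}\label{openpart}
H^i_c(Z\setminus Y,K)=0\qquad\text{for }\ i<m/(8p).
\end{equation}

Next let $x=(d_0,e_0)\in Y(\kk)$. Then $\lambda=0$, and $d_0e_0$ has order at least $pk$ at each $z_i$. Suppose that all forms in (D) vanish at $x$. If $z_i$ is not counted by $g(x)$, then $e_0$ has order at most $1$ at $z_i$, so $d_0$ has order at least $pk-1$ there. This happens for at most $a/(pk-1)$ indices. If all forms in (E) vanish, the same holds with $n-a$ in place of $a$. Since $n<pm$, both $a$ and $n-a$ are at most $(p-\frac12)m$. Hence
\begin{align*}
g(x)&\geq s-\frac{(p-\frac12)m}{24p^2-1}\\
&\geq\frac{m}{24p}\Bigl(1-\frac7{24p}\Bigr)-1-\frac{m}{24p}\Bigl(1-\frac{11}{24p}\Bigr)
=\frac{m}{144p^2}-1.
\end{align*}
By Proposition \ref{stalk}, we have $H^i(Y,K)=0$ for $i<m/(144p^2)-1$. Since $Z$ is proper, the theorem follows from this and (\ref{openpart}).
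\end{proof}

We return to $\F_q$. Let $\mathcal{F}$ be the set of squarefree monic polynomials of degree $n$ with derivative $r$, and put
\[
T_a=\sum_{f\in\mathcal{F}}\ \sum_{d\mid f,\ \deg d=a}\mu(d).
\]

\begin{cor}\label{middle}
For $m/2\leq a\leq n-m/2$, we have $|T_a|\leq C_1^n\,q^{m+1/2-m/(288p^2)}$.
\end{cor}

\begin{proof}
We now use coefficients in $\overline{\mathbb{Q}}_\ell$. The sheaf $\G_\chi$ has finite monodromy. Applying Theorem \ref{vanish} to the reduction of a lattice and using Nakayama's lemma, we see that the theorem also holds for these coefficients. By Poincar\'e duality, $H^i_c(U_\kk,\G_\chi)=0$ for $i>2m+1-m/(144p^2)$ and for every $\chi$.

We identify $U$ with the scheme of triples $(d,e,\lambda)$ such that $d,e$ are monic of degrees $a,n-a$, the product $de$ is squarefree, $\lambda\neq0$, and $(de)'=\lambda r$. The trace function of $\mathcal{S}$ is $(-1)^a\mu(d)$. Averaging over $\chi$ imposes $\lambda=1$. By the trace formula and \cite[Th\'eor\`eme 3.3.1]{De2}, it remains to show that the sum of the dimensions of the $H^i_c(U_\kk,\G_\chi)$ is at most $C_1^n$.

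Introduce a scalar $\lambda_1$, polynomials $u,v$ of degree less than $n$, polynomials $x,w$ of degree less than $a$, and a polynomial $z$ of degree less than $2a$. Consider the equations
\[
(de)'=\lambda r,\qquad\lambda\lambda_1=1,\qquad u\,(de)'+v\,de=1,\qquad d'x^2=zd+w.
\]
These are $O(n)$ equations of degree $\leq3$ in $O(n)$ coefficients. They define $V=U\times\Aff^a$, where $x$ is the coordinate on the second factor.

By Lagrange interpolation, the coefficient $w_{a-1}$ of $t^{a-1}$ in $w$ is $\sum_{d(\theta)=0}x(\theta)^2$. On the covering of $U$ which orders the roots of $d$, the values $x(\theta)$ are coordinates on $\Aff^a$. The complex $R\Gamma_c(\Aff^1_\kk,\Lc_\psi(\xi^2))$ is one-dimensional and is concentrated in degree $1$. The symmetric group therefore acts on its $a$-th tensor power by the sign. By the K\"unneth formula, the direct image with proper supports of $\Lc_\psi(w_{a-1})$ on $U_\kk$ is $\mathcal{S}[-a]$. Hence
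\[
H^i_c(U_\kk,\G_\chi)\cong H^{i+a}_c\bigl(V_\kk,\Lc_\psi(w_{a-1})\otimes\Lc_\chi(\lambda_1)\bigr),
\]
and Theorem \ref{katz} gives the bound.
\end{proof}

\section{Main Results}\label{mr}

In this section, we prove the theorems of the introduction. For a squarefree monic polynomial $f$ of degree $n\geq1$, we have
\begin{equation}\label{mangoldt}
-\sum_{d\mid f}\mu(d)\deg d=\begin{cases}n&\text{if $f$ is prime,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Primes with a prescribed derivative}

\begin{thm}\label{main}
Let $r\neq0$ be the derivative of a monic polynomial $R$ of degree $n$. Put $M=\lceil n/p\rceil$ and $\kappa=\kappa(n,r)$. For an absolute constant $C$, we have
\[
|n\,\pi(n;r)-(1-\kappa)q^M|\leq C^nq^{M+2-n/(288p^3)}.
\]
\end{thm}

\begin{proof}
We keep the notation of Section \ref{coh}. The implied constants in this proof are absolute. Note that $n/p\leq M\leq m\leq M+1$ and $m\leq n$. By (\ref{mangoldt}), we have
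\[
n\,\pi(n;r)=-\sum_{a=0}^naT_a.
\]
Corollary \ref{middle} covers the range $m/2\leq a\leq n-m/2$. We treat the two other ranges.

1. {\it The range $a<m/2$.} The set $\mathcal{F}$ consists of the polynomials $R+g^p$ with $\deg g<M$ which are prime to $r$. For a squarefree $B$, the condition $B\mid R+g^p$ determines one class of $g$ modulo $B$, so it has $q^M/|B|+O(1)$ solutions.

Put $\varphi=\prod_{P\mid r}(1-|P|^{-1})$. By inclusion and exclusion, a squarefree $d$ prime to $r$ divides $\varphi q^M/|d|+O(2^n)$ elements of $\mathcal{F}$. A $d$ which is not prime to $r$ divides none. Therefore
\[
T_a=\varphi\,q^{M-a}c_a+O(2^nq^a),
\]
where
\[
G(u)=\sum_ac_au^a=\sum_{(d,r)=1}\mu(d)u^{\deg d}=(1-qu)\prod_{P\mid r}(1-u^{\deg P})^{-1}.
\]
Cauchy's estimate on $|u|=1/2$ gives $|c_a|\leq q\,2^{n+a}$. Moreover $G(1/q)=0$ and $-q^{-1}G'(1/q)=\varphi^{-1}$. Completing the sums over $a$, we obtain
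\begin{equation}\label{small}
\sum_{a<m/2}T_a=O(C_2^nq^{m/2+1}),\qquad-\sum_{a<m/2}aT_a=q^M+O(C_2^nq^{m/2+1}).
\end{equation}

2. {\it The range $a=n-b$ with $b<m/2$.} Since $\mu(d)=\mu(f)\mu(e)$ for a squarefree $f=de$, we have
\begin{equation}\label{flip}
T_{n-b}=\sum_{\deg e=b,\ (e,r)=1}\mu(e)\sum_{f\in\mathcal{F},\ e\mid f}\mu(f).
\end{equation}

Suppose that $r$ is a constant times a square. Then (\ref{pellet}) shows that $\mu(f)=\kappa$ for all $f\in\mathcal{F}$, and hence $T_{n-b}=\kappa T_b$. By (\ref{small}), the range contributes
\[
-\kappa\sum_{b<m/2}(n-b)T_b=-\kappa q^M+O(C_3^nq^{m/2+1}).
\]

Otherwise $\kappa=0$, and some prime divides $r$ to odd order. Fix a squarefree $e$ in (\ref{flip}). The monic polynomials of degree $n$ with derivative $r$ which are divisible by $e$ have the form $f_0+v^pe^p$ with $\deg v<M-b$. Lemma \ref{line} applies with $w=e^p$ and $\Omega=re^p$, and we have $\deg QQ_1\leq2n$. By Proposition \ref{charsum}.1, the inner sum in (\ref{flip}) is $O(4^nq^{(M-b+1)/2})$. The range thus contributes $O(C_4^nq^{3m/4+1/2})$.

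All the error terms are $O(C_5^nq^{m+1-m/(288p^2)})$. The assertion follows from $n/p\leq m\leq M+1$.
\end{proof}

\subsection{Characteristic three}

In this subsection, $q$ is an arbitrary power of $3$. The implied constants may depend on $q$.

Let $\W=\F_q[t^3]\oplus t\F_q[t^3]$ be the space of solutions of $f''=0$. For $n\equiv0,1\bmod3$, let $\W_n$ be the set of its monic elements of degree $n$. It has $X_n=q^{2n/3+O(1)}$ elements.

Let $d$ be squarefree of degree $a$ and $\W(d)$ be the $\F_q[t^3]$-module of multiples of $d$ in $\W$. It has codimension $a$ in $\W$, since every class modulo $d$ is a cube. In each of the two classes of degrees modulo $3$, choose a monic element of $\W(d)$ of least degree. We call these elements $w_1,w_2$, ordered so that their degrees satisfy $s_1<s_2$. They form a basis of $\W(d)$. The degrees of the non-zero elements of $\W(d)$ are the integers $s_i+3j$ with $j\geq0$. Counting the missing degrees, and using $d\mid w_1$, we get
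\begin{equation}\label{minima}
s_1+s_2=3a+1,\qquad a\leq s_1\leq3a/2,\qquad s_2\leq2a+1.
\end{equation}
Let $X_n(d)$ be the number of multiples of $d$ in $\W_n$.

\begin{lm}\label{level}
Uniformly in $n\equiv0,1\bmod3$, we have
\[
\sum_{d\ {\rm squarefree},\ \deg d\leq A}\Bigl|X_n(d)-\frac{X_n}{|d|}\Bigr|\leq q^{A+o(A)}.
\]
\end{lm}

\begin{proof}
If $s_2\leq n$, all $a$ missing degrees are less than $n$, so $X_n(d)=X_n/|d|$. Suppose that $s_2>n$. By (\ref{minima}), we have $s_1\leq3A-n$, and both $X_n(d)$ and $X_n/|d|$ are $O(q^{(n-s_1)/3})$. Since $d$ divides $w_1\in\W_{s_1}$, there are at most $q^{2s_1/3+o(A)}$ polynomials $d$ with a given $s_1$. They contribute at most $q^{(n+s_1)/3+o(A)}\leq q^{A+o(A)}$. It remains to sum over $s_1$.
\end{proof}

\begin{lm}\label{twisted}
There is an absolute constant $\eta_1>0$ such that, for every squarefree $e$ of degree at most $11n/30$,
\[
\sum_{f\in\W_n,\ e\mid f}\mu(f)=O\Bigl(\frac{X_n}{|e|}\,q^{-\eta_1n}\Bigr).
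\]
\end{lm}

\begin{proof}
We may assume that $n$ is large. Let $w_1,w_2$ be the basis of $\W(e)$ chosen above. By (\ref{minima}), we have $s_1\leq0.55n$ and $s_2\leq11n/15+1$. Put $N=\lceil(n-s_1)/3\rceil$ and $N_2=(n-s_2)/3$. Then
\[
N\geq0.15n,\qquad N_2\geq4n/45-1,\qquad q^{N+N_2}=O(X_n/|e|).
\]

Write $f=u^3w_1+v^3w_2$. The two terms have different degrees, so $\deg v\leq N_2$. The polynomials $f$ with a given $v$, if there are any, form a set $\{f_0+u^3w_1:\deg u<N\}$. For this set, we have
\[
\Omega=f_0'w_1-f_0w_1'=v^3(w_2'w_1-w_2w_1').
\]
The last factor is non-zero because $w_2/w_1$ is not a cube.

Call $v$ exceptional if $v=0$ or if every prime of odd order in $\Omega$ divides $w_1$. A non-zero exceptional $v$ is the product of a constant, a square, and one of $2^{\omega(w_1)}$ squarefree polynomials. Hence the exceptional $v$ contribute at most $q^{N+N_2/2+o(n)}$.

For the other $v$, we apply Lemma \ref{line}. Since $\Omega'=f_0''w_1-f_0w_1''=0$, the polynomial $\Omega$ is a cube. Its squarefree divisor $Q$ therefore satisfies $\deg Q\leq(n+s_1)/3\leq1.55n/3$. It follows that $N\geq0.29\deg Q$.

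If $\deg B\leq N/100$, Proposition \ref{charsum}.2 gives $S_Q(N-\deg B)=O(q^{(1-\eta_0)N})$. Otherwise $S_Q(N-\deg B)\leq q^{0.99N}$ trivially. There are $q^{o(n)}$ divisors $B$ of $Q_1$. Summing over the $O(q^{N_2})$ values of $v$, we obtain the assertion.
\end{proof}

\begin{thm}\label{three}
There is an absolute constant $\eta>0$ such that, for every power $q$ of $3$ and $n\equiv0,1\bmod3$, we have $n\,\pi_{\rm W}(n)=X_n(1+O_q(q^{-\eta n}))$.
\end{thm}

\begin{proof}
By Theorem \ref{thakur}, $n\,\pi_{\rm W}(n)$ is the sum of (\ref{mangoldt}) over the squarefree $f\in\W_n$. Put $A=19n/30$.

If $\deg d>A$, write $f=de$ and $\mu(d)=\mu(f)\mu(e)$. By Lemma \ref{twisted}, these terms contribute $O(n^2X_nq^{-\eta_1n})$.

We turn to the terms with $\deg d\leq A$. For $f\in\W$, both $f'$ and $f-tf'$ are cubes. If $P^2\mid f$, then $P$ divides both, and hence $P^3\mid f$. Thus $\mu(f)^2=\sum_{B^3\mid f}\mu(B)$. The quotient $f/B^3$ runs through $\W_{n-3\deg B}$, which has $X_n/|B|^2$ elements. By the divisor bound, the $B$ of degree greater than $n/60$ contribute at most $X_nq^{-n/60+o(n)}$.

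For the other $B$, a squarefree $d$ divides $f$ if and only if $d/(d,B)$ divides $f/B^3$. We apply Lemma \ref{level} in degree $n-3\deg B$. Each value of $d/(d,B)$ comes from at most $2^{\omega(B)}$ values of $d$. The total error is therefore at most
\[
q^{n/60+A+o(n)}=X_nq^{-n/60+o(n)}.
\]
The main term is
\[
X_n\sum_{\deg B\leq n/60}\frac{\mu(B)}{|B|^2}\,\sigma_B,\qquad
\sigma_B=-\sum_{\deg d\leq A}\mu(d)\deg d\,\frac{|(d,B)|}{|d|}.
\]
Consider the series
\[
G_B(u)=\sum_d\mu(d)|(d,B)|u^{\deg d}=(1-qu)\prod_{P\mid B}\frac{1-(qu)^{\deg P}}{1-u^{\deg P}}.
\]
On the circle $|u|=q^{-1/2}$, it is $O(4^{\omega(B)}|B|^{1/2})$. By Cauchy's estimate,
\[
\sigma_B=-q^{-1}G_B'(1/q)+O\bigl(|B|^{1/2}q^{-A/2+o(n)}\bigr).
\]
The first term is $1$ if $B=1$. It is $0$ otherwise, because $G_B$ then has a multiple zero at $1/q$. Since $\sum_B|B|^{-3/2}$ converges, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wilson}]
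The case $p=3$ is Theorem \ref{three}. Assume that $q\geq C^{576p^3}$, where $C$ is the constant of Theorem \ref{main}. The error term of that theorem is then at most $q^{\lceil n/p\rceil+2-n/(576p^3)}$.

By Theorem \ref{thakur}, $\pi_{\rm W}(n)$ is the sum of $\pi(n;r)$ over the non-zero derivatives $r=y^p$. If $p\mid n$, then $y$ runs through the non-zero polynomials of degree less than $n/p$. If $n\equiv1\bmod p$, it runs through the monic polynomials of degree $\lfloor n/p\rfloor$. In both cases there are $q^{\lfloor n/p\rfloor}+O(1)$ values of $r$. We have $\kappa(n,r)=0$ unless $y$ is a constant times a square, which happens for $O_q(q^{n/(2p)})$ values. Summing Theorem \ref{main} over $r$, we obtain the assertion with $\eta=1/(576p^3)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBD}
Beilinson, A., Bernstein, J., Deligne, P.:
Faisceaux pervers,
Ast\'erisque 100 (1982).
\bibitem{Bu}
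Burgess, D. A.:
On character sums and $L$-series. II,
Proc. London Math. Soc. (3) 13 (1963), 524--536.
\bibitem{CCG}
Conrad, B., Conrad, K., Gross, R.:
Prime specialization in genus 0,
Trans. Amer. Math. Soc. 360 (2008), 2867--2908.
\bibitem{De1}
Deligne, P.:
Th\'eor\`emes de finitude en cohomologie $\ell$-adique, with an appendix by L. Illusie,
SGA $4\frac12$, Lecture Notes in Math. 569 (1977).
\bibitem{De2}
Deligne, P.:
La conjecture de Weil. II,
Inst. Hautes \'Etudes Sci. Publ. Math. 52 (1980), 137--252.
\bibitem{Ha}
Ha, J.:
Irreducible polynomials with several prescribed coefficients,
Finite Fields Appl. 40 (2016), 10--25.
\bibitem{HB}
Heath-Brown, D. R.:
Primes represented by $x^3+2y^3$,
Acta Math. 186 (2001), 1--84.
\bibitem{Hsu}
Hsu, C.-N.:
Estimates for coefficients of $L$-functions for function fields,
Finite Fields Appl. 5 (1999), 76--88.
\bibitem{Ill}
Illusie, L.:
Autour du th\'eor\`eme de monodromie locale,
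Ast\'erisque 223 (1994), 9--57.
\bibitem{Ka}
Katz, N. M.:
Sums of Betti numbers in arbitrary characteristic,
Finite Fields Appl. 7 (2001), 29--44.
\bibitem{SSTT}
Sauerberg, J., Shu, L., Thakur, D. S., Todd, G.:
Infinitude of Wilson primes for $\F_q[t]$,
Acta Arith. 157 (2013), 91--100.
\bibitem{Sa}
Sawin, W.:
Square-root cancellation for sums of factorization functions over short intervals in function fields,
Duke Math. J. 170 (2021), 997--1026.
\bibitem{SS1}
Sawin, W., Shusterman, M.:
On the Chowla and twin primes conjectures over $\F_q[T]$,
Ann. of Math. (2) 196 (2022), 457--506; arXiv:1808.04001.
\bibitem{SS2}
Sawin, W., Shusterman, M.:
M\"obius cancellation on polynomial sequences and the quadratic Bateman--Horn conjecture over function fields,
Invent. Math. 229 (2022), 751--927.
\bibitem{Sw}
Swan, R. G.:
Factorization of polynomials over finite fields,
Pacific J. Math. 12 (1962), 1099--1106.
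\bibitem{Th1}
Thakur, D. S.:
Differential characterization of Wilson primes for $\F_q[t]$,
Algebra Number Theory 7 (2013), 1841--1848.
\bibitem{Th2}
Thakur, D. S.:
Fermat--Wilson supercongruences, arithmetic derivatives and strange factorizations,
J. Th\'eor. Nombres Bordeaux 36 (2024), 481--491; arXiv:2211.01076.
\bibitem{Wi}
Wielandt, H.:
Finite permutation groups,
Academic Press, New York, 1964.
\end{thebibliography}
\end{document}
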